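\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\mathrm{i}}

\begin{document}

\title[How many times must one ask?]{How Many Times Must One Ask?\\ Choice Probabilities and the Distribution of Ex ante Returns and Willingness-To-Pay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Probabilistic stated choices are used to estimate how ex ante returns and willingness-to-pay (WTP) vary in a population. M\'eango and Girsberger state that two scenarios per respondent identify these distributions under unrestricted heterogeneity. This paper determines what $K$ scenarios deliver, for every $K$. They identify the joint distribution of any $K$ quantiles of individual returns, and nothing more. Two scenarios are necessary and sufficient for quantile WTP, but no finite number identifies the distribution of mean returns or of mean WTP. For these two distributions, the largest Wasserstein diameter of the identified set has exact order $K^{-2}$. The paper also derives their minimax estimation rates for all sample sizes and all $K$, with preset and with adaptive questionnaires. Finally, if a scenario may be a lottery, one question identifies the whole population distribution of demand functions.
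\end{abstract}

\section{Introduction}

A stated choice experiment describes a hypothetical decision and records what the respondent expects to do. No description is complete, so it is natural to ask for a probability of choosing each option \citep{manski1999,blass2010}. A jobseeker who compares a public and a private offer, for instance, does not yet know all the amenities of either. She is therefore unsure of her reservation wage, and her answers at different wages trace out her subjective distribution of it. The analyst would like to know how the mean or the quantiles of this distribution vary across jobseekers, and how they respond to job attributes.

One approach fits a parametric demand function to each respondent, which takes a long questionnaire \citep{wiswall2018}. \citet[henceforth MG]{mg2023} propose a nonparametric alternative. Their Theorem~1 recovers the population distribution of any single quantile of returns from one scenario per person. Their Theorem~2 states that one scenario also identifies the distribution of mean returns, and that two identify the distributions of quantile WTP and mean WTP.

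This paper extends the first theorem, corrects the second, and finds the best accuracy that a questionnaire of any given length allows. It makes three contributions.

First, it counts the scenarios that a parameter requires. The information in $K$ scenarios is exactly the collection of joint distributions of $K$ individual quantiles (Theorem~\ref{th:quantiles}). The distribution of a weighted sum or integral of quantiles is identified if and only if at most $K$ quantiles carry weight (Theorem~\ref{th:count}). Thus two scenarios do identify quantile WTP, through a formula different from that of MG, and one does not. A mean involves infinitely many quantiles, so the statements of MG about means do not hold in their model.

Second, it measures what can be learnt about means. Take the wage range as the unit. The largest Wasserstein distance between two distributions of mean returns that $K$ scenarios cannot tell apart lies between
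\[
\frac{1}{(K+1)^2}\qquad\text{and}\qquad\frac{2\pi}{(K+1)^2},
\]
and a similar result holds for mean WTP (Theorem~\ref{th:width}). This is an order of magnitude less than the error $1/K$ of a Riemann sum over $K$ answers. With $n$ respondents and $\ell=\min\{K,\log n\}$, the minimax error has order
\[
\frac1{\sqrt n}+\frac1{K\ell}\qquad\text{or}\qquad\frac1{\sqrt n}+\frac1{K\sqrt{K\ell}},
\]
according to whether the scenarios are preset or may react to the respondent's answers (Theorem~\ref{th:minimax}). No relation between $n$ and $K$ is required.

Third, it shows how a different question restores point identification. If the scenario leaves the offer to a stated lottery, one answer per respondent identifies the distribution of the entire demand function (Proposition~\ref{prop:lottery}).

\medskip
\paragraph{\textbf{Plan of the paper}} Section~\ref{sec:framework} gives an example and the model. Section~\ref{sec:identification} presents the identification results and relates them to earlier work. Section~\ref{sec:estimation} gives the minimax rates and estimators that attain them. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the proofs.

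\section{Econometric Framework}\label{sec:framework}

This section starts with an example that shows why means are harder than quantiles. It then sets out the model and the notion of identification.

\subsection{Motivating example: two kinds of jobseekers}\label{subsec:example}
Half of the jobseekers believe that their reservation wage is uniform on $[0,1]$. The other half believe that it is uniform on $[1/4,3/4]$. Everybody has mean $1/2$. The two distribution functions cross at $1/2$ and enclose an area of $1/8$.

In a second population, half of the jobseekers hold the upper envelope of these two functions and half hold the lower envelope. Their means are $7/16$ and $9/16$. At every offered wage, the two populations give the same distribution of answers. One scenario therefore cannot reveal whether mean returns are heterogeneous at all.

\subsection{The binary choice model}
The model is that of MG. An agent will choose between options $0$ and $1$. Write a scenario as $x=(r,w)$, where $r$ is the wage in option $1$ and the \emph{profile} $w=(y_0,z_0,z_1)$ collects the wage in option $0$ and the other attributes of both options. When she decides, the agent knows a vector $\eta^*$ and has a reservation wage $R(w,\eta^*)$. She takes option $1$ if her ex ante returns $S=r-R(w,\eta^*)$ are nonnegative. When surveyed, she knows only $\eta$. Her \emph{stated demand function} is
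\[
m(r,w)=\Pr\bigl(R(w,\eta^*)\le r\mid\eta\bigr).
\]

\begin{assumption}[Support]\label{ass:support}
Reservation wages lie in $[0,y_{\max}]$, with $y_{\max}$ normalised to $1$. The analyst can combine any wage in $[0,1]$ with any profile in a finite set $\mathcal W$.
\end{assumption}

The support condition is what allows a mean to be read off the demand function. Finiteness is a convenience, since each parameter of interest concerns finitely many profiles.

A \emph{type} is a function $m$, that is, one distribution function on $[0,1]$ for each profile. A \emph{population} $\Pi$ is a probability distribution over types. It is unrestricted, as in the threshold-crossing formulation of MG (their Remark~1).\footnote{Define $Q$ as in the text. When the profiles have distinct values of $z_1$, every population is generated by $\eta=m$, $\eta^*=(m,\nu)$ with $\nu$ uniform, and the utilities $U_0=y_0$ and $U_1=r+y_0(w)-Q(\nu,w)$, where $w$ is the profile containing $z_1$. All counterexamples below have continuous demand functions, as MG require.} For $\tau\in(0,1)$, define
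\[
Q(\tau,w)=\inf\{r:m(r,w)\ge\tau\},\qquad A(w)=\int_0^1m(r,w)\,dr=1-\int_0^1Q(\tau,w)\,d\tau .
\]
The agent's mean returns at $(r,w)$ are $r-1+A(w)$, and $r-Q(1-\tau,w)$ is a $\tau$-quantile of her returns. For two distinct profiles, let
\[
\theta_1=A(w_1),\qquad\theta_2=A(w_1)-A(w_2),\qquad qWTP(\tau)=Q(1-\tau,w_2)-Q(1-\tau,w_1).
\]
Then $\theta_1$ is the mean return up to a known constant. The other two are the mean WTP and the quantile WTP for a move from $w_2$ to $w_1$. Denote by $G_d^\Pi$ the distribution of $\theta_d$ in population $\Pi$.

\subsection{Elicited preferences}
\begin{assumption}[Ceteris paribus]\label{ass:cp}
Shown scenario $x$, an agent of type $m$ answers $m(x)$.
\end{assumption}

Assumptions~\ref{ass:support} and~\ref{ass:cp} are maintained throughout. Suppose that scenarios $X_1,\dots,X_K$ are drawn independently of the type, with a positive joint density, and let $P_1,\dots,P_K$ be the answers. The data reveal the distribution of $(m(x_1),\dots,m(x_K))$ for almost every $(x_1,\dots,x_K)$. By right-continuity in wages, they reveal it everywhere. Conditional probabilities below refer to this version.

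\begin{definition}
Populations are \emph{$K$-equivalent}, written $\Pi\sim_K\Pi'$, if they give the same distribution to $(m(x_1),\dots,m(x_K))$ for all $x_1,\dots,x_K$. A parameter is \emph{identified from $K$ scenarios} if any two $K$-equivalent populations give it the same value.
\end{definition}

\section{Identification of the Population Distribution of Ex Ante Returns}\label{sec:identification}

Section~\ref{subsec:quantiles} describes the information in $K$ scenarios. Section~\ref{subsec:means} bounds the ambiguity that remains about means, and Section~\ref{subsec:lottery} removes it with lotteries. Section~\ref{subsec:comparison} compares the results with the literature.

\subsection{From $K$ stated choices to $K$ quantiles}\label{subsec:quantiles}

\begin{theorem}\label{th:quantiles}
Let $K\ge1$.
\begin{enumerate}
\item[(i)] For all $\tau_k\in(0,1)$ and $x_k=(r_k,w_k)$, $k=1,\dots,K$,
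\[
\Pr\bigl(Q(\tau_k,w_k)\le r_k\text{ for all }k\bigr)=\Pr\bigl(P_k\ge\tau_k\text{ for all }k\mid X_1=x_1,\dots,X_K=x_K\bigr).
\]
\item[(ii)] Two populations are $K$-equivalent if and only if they give the same distribution to every vector $(Q(\tau_1,w_1),\dots,Q(\tau_K,w_K))$.
\end{enumerate}
\end{theorem}

Part (i) with $K=1$ is Theorem~1 of MG. With $K=2$, it gives the distribution of quantile WTP:
\begin{equation}\label{eq:qwtp}
\begin{aligned}
\Pr\bigl(qWTP(\tau)\le y\bigr)&=\int1\{r_2-r_1\le y\}\,dH(r_1,r_2),\quad\text{where}\\
H(r_1,r_2)&=\Pr\bigl(P_1\ge1-\tau,\ P_2\ge1-\tau\mid X_1=(r_1,w_1),\ X_2=(r_2,w_2)\bigr).
\end{aligned}
\end{equation}

The next result shows that the number of scenarios cannot be reduced. For a finite signed measure $\lambda$ on $(0,1)\times\mathcal W$, let $T_\lambda=\int Q\,d\lambda$. Let $s(\lambda)\le\infty$ be the number of points in the support of $|\lambda|$.

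\begin{theorem}\label{th:count}
The first $K$ population moments of $T_\lambda$ are identified from $K$ scenarios. The distribution of $T_\lambda$ is identified from $K$ scenarios if and only if $s(\lambda)\le K$.

If $s(\lambda)>K$, there are $K$-equivalent populations in which $T_\lambda$ has disjoint supports and different moments of order $K+1$. Every agent in them has a smooth belief density with values in $[2/3,2]$.
\end{theorem}

Quantile WTP and interquantile ranges have $s(\lambda)=2$, so they need exactly two scenarios. Mean returns and mean WTP have $s(\lambda)=\infty$. One scenario gives their population average and two give their variance, but no finite number gives their distribution.

\begin{remark}
Further restrictions can turn a mean into a quantile. If beliefs have symmetric positive densities, the mean is the median. If $R(w,\eta^*)$ is a function of $(w,\eta)$ plus a shock that does not depend on $w$, mean WTP equals quantile WTP. In either case, equation~\eqref{eq:qwtp} identifies the distribution of mean WTP.
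\end{remark}

\subsection{The identified set for mean returns and mean WTP}\label{subsec:means}
The Wasserstein distance between distribution functions is $W_1(G,G')=\int|G-G'|$. It is the average gap between their quantiles, so it is expressed in money. It is also the largest difference between the two expectations of a $1$-Lipschitz function. Define
\[
D_{K,d}=\sup\bigl\{W_1(G_d^\Pi,G_d^{\Pi'}):\Pi\sim_K\Pi'\bigr\},
\]
the largest diameter that the identified set can have.

\begin{theorem}\label{th:width}
Let $K\ge1$ and $d\in\{1,2\}$.
\begin{enumerate}
\item[(i)] The diameter satisfies
\[
\frac{d^2}{(K+d)^2}\le D_{K,d}\le\frac{2\pi d^2}{(K+d)^2}.
\]
\item[(ii)] For every $\varepsilon>0$, there are populations $\Pi\sim_K\Pi'$ and a threshold $c$ such that $\Pi(\theta_d\le c)\ge1-\varepsilon$ and $\Pi'(\theta_d\le c)=0$. For $d=2$, one can take $c=0$.
\end{enumerate}
\end{theorem}

With two scenarios, the ambiguity about mean WTP can thus reach a quarter of the wage range. It then falls quadratically. Half of the questions confine each respondent's mean to an interval whose length is of order $1/K$. The other half identify about $K/2$ population moments within that interval, which gains a second factor $1/K$.

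Part (ii) shows that the choice of distance matters. For any $K$, the share of agents with positive mean WTP may be one or almost zero given the same data.

\subsection{Additional results: scenarios that are lotteries}\label{subsec:lottery}
The analyst can also tell the respondent that the offer will be drawn from a distribution $\gamma$ over scenarios, independently of everything else, and disclosed before she decides. The next assumption says that she applies the law of total probability. It is used only in this subsection.

\begin{assumption}[Lotteries]\label{ass:lottery}
Shown lottery $\gamma$, an agent of type $m$ answers $\int m\,d\gamma$.
\end{assumption}

\begin{proposition}\label{prop:lottery}
Suppose that Assumption~\ref{ass:lottery} holds.
\begin{enumerate}
\item[(i)] If the profile is $w$ and the wage is uniform on $[0,1]$, the answer is $A(w)$. Hence one question reveals a respondent's mean returns, and two reveal her mean WTP.
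\item[(ii)] Two populations give the same distribution of answers to each lottery with at most $K$ outcomes if and only if they are $K$-equivalent.
\item[(iii)] The distributions of answers to single lotteries with finitely many outcomes determine $\Pi$.
\end{enumerate}
\end{proposition}

Part (ii) is an application of the device of \citet{cramer1936}. For identification, one more outcome in a single lottery is worth exactly one more scenario.

\subsection{Comparison with the existing literature}\label{subsec:comparison}
Fix $w$, and let $q(r,a)$ be the $a$-quantile of $m(r,w)$ in the population. The formula for mean returns in Theorem~2 of MG replaces $A(w)$ by
\[
A^*=\int_0^1q(r,U)\,dr,\qquad U\text{ uniform on }(0,1).
\]
This treats each respondent as keeping the same rank at all wages. In Section~\ref{subsec:example}, it always returns the second population. The next result says exactly when the formula is valid.

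\begin{proposition}\label{prop:rank}
In every population, $\E A^*=\E A(w)$ and $\Var A^*\ge\Var A(w)$. The two variables have the same distribution if and only if the curves $m(\cdot,w)$ of two independently drawn agents cross with probability zero.
\end{proposition}

Their formula for quantile WTP uses the joint ranks of the answers at the offered wage. These can differ from the joint ranks of the quantiles, as Appendix~\ref{app:qwtp} shows. Equation~\eqref{eq:qwtp} avoids the problem by varying both wages. Theorem~\ref{th:count} also applies to interquantile ranges, for which \citet[Proposition~1]{meango2025} states a one-scenario formula. Conclusions that rest only on Theorem~1 of MG are unaffected.

The obstacle at $K=1$ is familiar from demand analysis. \citet{hausman2016} show that a cross-section reveals only the distribution of demand at each budget, so that features of individual demand curves are generally not identified. \citet{depaula2026} show that short panels identify moments of individual choice probabilities. The comonotone comparison behind Proposition~\ref{prop:rank} is classical \citep{dhaene2002}.

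The closest statistical results concern $n$ coins with unknown biases, each tossed $K$ times. There the minimax Wasserstein error for the distribution of biases is $1/K$ when $K=O(\log n)$, and $1/\sqrt{K\log n}$ over a range of larger $K$ \citep{tian2017,vinayak2019}. The passage from moments to distances is taken from this literature \citep{kong2017}, and matching moments within short intervals is an idea of \citet{han2018}. For the integral of a single monotone function, \citet{novak1992} obtains the rates $K^{-1}$ without adaptation and $K^{-3/2}$ with adaptation and randomisation. The present problem combines both features, and its rates are faster than those of either one. The counterexamples embed known pairs of bit distributions with equal $K$-dimensional margins \citep[see][]{bogdanov2016} in demand curves.

\section{Estimation}\label{sec:estimation}

The bounds of Theorem~\ref{th:width} presume unlimited data. This section finds the best accuracy for a given sample size, optimising over both the questionnaire and the estimator.

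\subsection{Minimax rates}
There are $n$ respondents, drawn independently from $\Pi$ and interviewed in turn. Each sees at most $K$ ordinary scenarios. These may depend on earlier interviews and on a random device independent of the types. A design is \emph{preset} if a respondent's scenarios are fixed before her first answer, as in MG. It is \emph{adaptive} if they may also depend on her earlier answers. For each class of designs, define
\[
\mathcal R_d(n,K)=\inf_{\text{design},\,\widehat G}\ \sup_\Pi\ \E\,W_1(\widehat G,G_d^\Pi).
\]

\begin{theorem}\label{th:minimax}
For all $n\ge3$, $K\ge1$ and $d\in\{1,2\}$, with $\ell=\min\{K,\log n\}$,
\[
\mathcal R_d^{\mathrm{preset}}(n,K)\asymp\frac1{\sqrt n}+\frac1{K\ell},\qquad
\mathcal R_d^{\mathrm{adaptive}}(n,K)\asymp\frac1{\sqrt n}+\frac1{K\sqrt{K\ell}},
\]
where $\asymp$ means that the ratio lies between two positive universal constants.
\end{theorem}

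For fixed $K$, both rates fall to the order $K^{-2}$ of the identified set as $n$ grows. Root-$n$ accuracy requires, and is achieved with, a number of scenarios of order $\sqrt n/\log n$ if they are preset, and of order $(n/\log n)^{1/3}$ if they are adaptive.

\subsection{The estimators}\label{subsec:estimator}
The procedure estimates the characteristic function of $\theta_d$ and then inverts it. Let $K\ge8$ and $J=\lfloor K/8\rfloor$. The first two stages are run for each of the $d$ profiles, with independent draws. The profile is dropped from the notation.

\subsubsection*{First stage: a grid of wages}
Ask for $f_j=m(j/J)$, $j=1,\dots,J-1$, and set $f_0=0$ and $f_J=1$. Define
\[
\Delta_j=f_j-f_{j-1},\qquad L=\frac1J\sum_{j=0}^{J-1}f_j,\qquad g(r)=m(r)-f_{j-1}\quad\text{on }C_j=\Bigl[\frac{j-1}J,\frac jJ\Bigr).
\]
Monotonicity gives $0\le g\le\Delta_j$ on $C_j$. Since $\sum_j\Delta_j=1$,
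\begin{equation}\label{eq:grid}
A=L+\int_0^1g\ \in\ [L,L+1/J].
\end{equation}

\subsubsection*{Second stage: follow-up wages}
In the preset design, draw independent counts $M_j$ with $\Pr(M_j\ge k)=2^{-k}$ for $k\ge0$. Draw $M_j$ independent wages $U_{jl}$ uniformly from $C_j$, and put
\begin{equation}\label{eq:Zpre}
Z(\omega)=e^{\im\omega L}\prod_{j=1}^J\ \sum_{k=0}^{M_j}\frac{(2\im\omega/J)^k}{k!}\prod_{l=1}^kg(U_{jl}).
\end{equation}
In the adaptive design, draw a Poisson count $M$ with mean $J$. Draw $M$ independent wages $U_l$ with density $J\Delta_j$ on $C_j$. Let $B_l=g(U_l)/\Delta_j$ when $U_l\in C_j$, and put
\begin{equation}\label{eq:Zad}
Z(\omega)=e^{\im\omega L}\prod_{l=1}^M\bigl(1+\im\omega B_l/J^2\bigr).
\end{equation}
Both are unbiased for $e^{\im\omega A}$. The first uses random truncation of a series \citep{mcleish2011}, and the second is a Poisson estimator \citep{beskos2006}.

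Set $Y(\omega)=Z_{w_1}(\omega)$ if $d=1$, and $Y(\omega)=Z_{w_1}(\omega)Z_{w_2}(-\omega)$ if $d=2$. If some profile calls for more than $3J$ follow-up wages, skip the second stage and record $\widetilde Y=1$. Otherwise record $\widetilde Y=Y$. No respondent sees more than $4dJ\le K$ scenarios.

\subsubsection*{Third stage: inversion}
Let $\widehat\varphi$ be the sample average of $\widetilde Y$. Define
\[
(\Lambda,\alpha)=\begin{cases}(J,1)&\text{preset},\\(J^{3/2},2)&\text{adaptive},\end{cases}\qquad\qquad\Omega=\Lambda\,(\ell/1024)^{1/\alpha}.
\]
Let $\xi$ have density proportional to $(\sin(t/4)/t)^4$. It has a finite mean, and its characteristic function $\kappa$ vanishes outside $[-1,1]$. Compute the real function
\begin{equation}\label{eq:inversion}
\widetilde G(y)=\Pr(\xi/\Omega\le y)-\frac1{2\pi}\int_{-\Omega}^{\Omega}e^{-\im\omega y}\,\frac{\widehat\varphi(\omega)-1}{\im\omega}\,\kappa(\omega/\Omega)\,d\omega .
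\end{equation}
The estimator $\widehat G$ is the distribution function on $[-1,1]$ obtained by truncating the values of $\widetilde G$ to $[0,1]$ and rearranging them in increasing order on $[-1,1]$. The numerical constants are chosen to simplify the proof and are not tuned for practice.

\section{Conclusion}\label{sec:conclusion}

Under unrestricted heterogeneity, each scenario adds one quantile to the joint distributions that the analyst can recover. Two scenarios are the right number for quantile WTP. For mean returns and mean WTP, any finite questionnaire of ordinary scenarios leaves a worst-case ambiguity of order $K^{-2}$, and Theorem~\ref{th:minimax} gives the accuracy available with a finite sample. An analyst who needs means from a very short survey must restrict beliefs or change the question, for example by randomising the wage within the scenario.

Two questions remain open. Theorem~\ref{th:width} determines $D_{K,d}$ only within a factor of $2\pi$. The analysis also takes answers at face value, and rounding or reporting errors may change the rates.

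\appendix
\section{Proofs}\label{app:proofs}

For $b\in\{0,1\}^N$, let $|b|$ be the number of ones. In the examples, demand at any profile that is not mentioned is continuous and the same for all types.

\subsection{Two tools}

\begin{lemma}\label{lem:bits}
Let $N\ge K$. Let $m_b$, $b\in\{0,1\}^N$, be types such that, for each $x$, $m_b(x)$ depends on at most one coordinate of $b$. Let $p$ and $p'$ be distributions of $b$ whose probabilities for any event fixing $K$ coordinates differ by at most $2^{1-K}\varepsilon$. Then the record of an interview with at most $K$ scenarios, adaptive or not, has distributions under $p$ and $p'$ within total variation distance $\varepsilon$. If $\varepsilon=0$, the two populations are $K$-equivalent.
\end{lemma}

\begin{proof}
Condition on the analyst's random device. Disclose the coordinate on which each answer depends, and then further coordinates until exactly $K$ are known. The possible outcomes partition the cube into $2^K$ events, each of which fixes $K$ coordinates. The record is constant on each event. The distance is thus at most $\frac12\cdot2^K\cdot2^{1-K}\varepsilon$.
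\end{proof}

The \emph{parity pair} consists of the uniform distributions on $\{|b|\text{ even}\}$ and on $\{|b|\text{ odd}\}$. Under either one, any $N-1$ coordinates are uniform. So Lemma~\ref{lem:bits} applies with $\varepsilon=0$ when $N>K$.

For $\delta\in(0,1/2]$, define the \emph{staircase} $F_b$ as follows. Cut $[0,1]$ into $N$ equal cells. In cell $j$, spread mass $1/N$ uniformly over the first fraction $\delta$ of the cell if $b_j=1$, and over the last fraction $\delta$ if $b_j=0$. The distribution function $F_b(r)$ depends only on the coordinate of the cell containing $r$, and
\begin{equation}\label{eq:stair}
\int_0^1F_b=\int_0^1F_0+\frac{(1-\delta)|b|}{N^2}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:quantiles}}
Since $m(\cdot,w)$ is nondecreasing and right-continuous, $Q(\tau,w)\le r$ if and only if $m(r,w)\ge\tau$. Intersecting these events over $k$ gives (i), and hence the direct implication in (ii).

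Conversely, suppose that all vectors of $K$ quantiles have the same distribution in two populations. Then the probabilities of $\{m(x_k)\ge\tau_k\text{ for all }k\}$ agree for $\tau_k\in(0,1)$. They agree at $\tau_k=1$ by taking limits. They agree at $\tau_k=0$ because a condition can be dropped by repeating another. These probabilities determine a distribution on $[0,1]^K$.\qed

\subsection{Proof of Theorem~\ref{th:count}}
For $j\le K$, Fubini's theorem gives
\[
\E T_\lambda^j=\int\E\bigl[Q(\tau_1,w_1)\cdots Q(\tau_j,w_j)\bigr]\,d\lambda^{\otimes j},
\]
and the integrand is identified by Theorem~\ref{th:quantiles}. If $s(\lambda)\le K$, then $T_\lambda$ is a function of at most $K$ quantiles, so its distribution is identified.

Suppose that $s(\lambda)>K$. Choose $K+1$ support points and disjoint neighbourhoods $I_j\times\{w_j\}$ of them, where the $I_j\subset(0,1)$ are open intervals. The restriction of $\lambda$ to each neighbourhood is nonzero. So there is a smooth $\psi_j$, compactly supported in $I_j$, with $\int\psi_j(\tau)\,\lambda(d\tau,\{w_j\})\ne0$. After rescaling, all these integrals equal the same $c>0$, and $|\psi_j'|\le1/2$. For $b\in\{0,1\}^{K+1}$, put
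\[
Q_b(\tau,w)=\tau+\sum_{j:\,w_j=w}b_j\psi_j(\tau).
\]
This is a smooth bijection of $[0,1]$ with derivative in $[1/2,3/2]$. Its inverse $m_b(\cdot,w)$ therefore has a smooth density in $[2/3,2]$. The bijection maps each $I_j$ with $w_j=w$ onto itself and is the identity elsewhere. Hence $m_b(r,w)$ depends on at most one coordinate, and the parity pair gives $K$-equivalent populations.

For type $b$, $T_\lambda=t_0+c|b|$ with $t_0$ constant, so the two supports are disjoint. The moments of order $K+1$ differ by
\[
2^{-K}\sum_b(-1)^{|b|}(t_0+c|b|)^{K+1}=2^{-K}(-c)^{K+1}(K+1)!\ne0.\qquad\qed
\]

\subsection{Proof of Theorem~\ref{th:width}}
\emph{Upper bound in (i).} We use Jackson's theorem with Favard's constant \citep[Chapter~4, Section~6]{cheney1966}: a $1$-Lipschitz function on $[-1,1]$ is within $\pi/(2k+2)$, uniformly, of a polynomial of degree at most $k$. By rescaling, two distributions on an interval of length $h$ with the same first $k$ moments satisfy
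\begin{equation}\label{eq:jackson}
W_1\le\frac{\pi h}{2(k+1)}.
\end{equation}

Let $\Pi\sim_K\Pi'$. Take integers $J\ge1$ and $k\ge0$ with $d(J-1)+k=K$. Let $V$ be the vector of answers at the wages $1/J,\dots,(J-1)/J$ for each of the $d$ profiles. It has the same distribution in both populations. By the argument for \eqref{eq:grid}, which holds for any $J$, $V$ confines $\theta_d$ to a known interval of length $d/J$.

For bounded measurable $\chi$ and $j\le k$, the expectation $\E[\chi(V)\theta_d^j]$ is a signed sum of integrals of $\E[\chi(V)m(x_1)\cdots m(x_j)]$. The latter involves at most $K$ scenarios, so it is the same in both populations. Thus, for almost every value of $V$, the two conditional distributions of $\theta_d$ share their first $k$ moments. Applying \eqref{eq:jackson} conditionally and averaging over $V$ gives
\[
W_1(G_d^\Pi,G_d^{\Pi'})\le\frac{\pi d}{2J(k+1)}.
\]

Put $\bar K=K+d+1$, so that $dJ+(k+1)=\bar K$. Choose $J$ to be an integer nearest to $\bar K/(2d)$. Then
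\[
dJ(k+1)=\frac{\bar K^2}4-\Bigl(dJ-\frac{\bar K}2\Bigr)^2\ge\frac{\bar K^2-d^2}4\ge\frac{(K+d)^2}4,
\]
where the last step uses $d\le2$. The factors $dJ$ and $k+1$ have positive sum and product, so this choice is admissible. The bound follows.

\emph{Lower bound in (i).} Let $N=\lceil(K+1)/d\rceil\le(K+d)/d$, and take $m(\cdot,w_1)=F_b$. If $d=2$, also take $m(\cdot,w_2)=F_{\mathbf1-b'}$ for a second vector $b'\in\{0,1\}^N$. There are $dN>K$ coordinates in all, so the parity pair on them gives $K$-equivalent populations. By \eqref{eq:stair}, $\theta_d$ is a constant plus $(1-\delta)/N^2$ times the total number of ones. The two supports are therefore at least $(1-\delta)/N^2$ apart, and so are the distributions in $W_1$. Let $\delta\to0$.

\emph{Part (ii).} Take an integer $M\ge2$ and $N=KM$. Let $(t_0,\dots,t_{K+1})=(0,1,M,2M,\dots,KM)$ and $c_j=\prod_{l\ne j}(t_j-t_l)^{-1}$. The divided difference $\sum_jc_j\phi(t_j)$ vanishes for every polynomial $\phi$ of degree at most $K$. After normalisation, the positive and negative parts of $\sum_jc_j\delta_{t_j}$ are thus two distributions with the same first $K$ moments.

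The weights $c_0$ and $c_1$ have opposite signs. As $M\to\infty$, both $M^K|c_0|$ and $M^K|c_1|$ tend to $1/K!$, while $M^Kc_j\to0$ for $j\ge2$. Hence one distribution has mass tending to one at $0$, and the other has no mass at $0$.

Draw $t$ from either distribution, and then draw $b$ uniformly subject to $|b|=t$. Given $t$, the probability that $K$ given coordinates show a given pattern with $j$ ones is $(t)_j(N-t)_{K-j}/(N)_K$, in falling factorials. This is a polynomial of degree $K$ in $t$, so Lemma~\ref{lem:bits} applies with $\varepsilon=0$. Take $m(\cdot,w_1)=F_b$ and, if $d=2$, $m(\cdot,w_2)=F_0$. Let $c$ be the value of $\theta_d$ at $b=0$, and take $M$ large.\qed

\subsection{Proof of Proposition~\ref{prop:lottery}}
Part (i) is the definition of $A(w)$. In (ii), $K$-equivalence clearly suffices. For the converse, fix $x_1,\dots,x_K$. For each $j$, $\E(\sum_k\gamma_km(x_k))^j$ is a homogeneous polynomial in $\gamma$. The polynomials of the two populations agree on the simplex, hence on the positive orthant, hence identically. So all mixed moments of the bounded vector $(m(x_1),\dots,m(x_K))$ agree, and so do its distributions. Part (iii) follows because finite-dimensional distributions determine $\Pi$.\qed

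\subsection{Proof of Proposition~\ref{prop:rank}}
Drop $w$. The variables $q(r,U)$ and $m(r)$ have the same distribution, so the means agree and
\[
\Var A^*-\Var A=\int_0^1\!\!\int_0^1\Bigl\{\E[q(r,U)q(r',U)]-\E[m(r)m(r')]\Bigr\}\,dr\,dr'.
\]
By Hoeffding's covariance identity and the Fr\'echet upper bound, the integrand is nonnegative. It is zero exactly when $(m(r),m(r'))$ is comonotone. A random vector is comonotone when its support is totally ordered, or equivalently when it is distributed as its marginal quantile functions evaluated at a common uniform variable \citep{dhaene2002}.

Let $\tilde m$ be an independent copy of $m$. If the variances agree, then almost surely
\[
(m(r)-\tilde m(r))(m(r')-\tilde m(r'))\ge0
\]
for almost all $(r,r')$. Right-continuity extends this to all $(r,r')$, so the curves do not cross. Conversely, if the curves almost surely do not cross, every vector $(m(r_1),\dots,m(r_j))$ has totally ordered support. It is then distributed as $(q(r_1,U),\dots,q(r_j,U))$. Hence the bounded variables $A$ and $A^*$ have the same moments, and thus the same distribution.\qed

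\subsection{The formula of MG for quantile WTP}\label{app:qwtp}
Let $u$ be uniform on $(0,1)$, and let $m(r,w_k)=r+(u-\frac12)\psi_k(r)$. The $\psi_k$ are smooth, vanish at $0$ and $1$, and satisfy $|\psi_k|\le0.1$ and $|\psi_k'|\le1$. Choose them with $\psi_1=\psi_2>0$ on $[0.4,0.6]$ and $\psi_1(0.8)>0>\psi_2(0.8)$.

Every median reservation wage lies in $[0.45,0.55]$, is the same at both profiles, and is strictly decreasing in $u$. So median WTP is zero for everybody. At the offered wage $0.8$, however, the two answers have ranks $u$ and $1-u$. The formula of MG returns the distribution of $\phi(u)-\phi(1-u)$, where $\phi$ is the strictly increasing population quantile function of median returns. This variable is almost surely nonzero.

\subsection{Proof of Theorem~\ref{th:minimax}: upper bounds}
For $K<8$, both rates exceed $1/49$ and there is nothing to prove. Let $K\ge8$, so that $J\ge K/16$. Write $u=|\omega|/\Lambda$, and let $C$ denote universal constants.

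\emph{Step 1: one profile.} We show that, conditionally on the type,
\begin{equation}\label{eq:Zmoments}
\E Z(\omega)=e^{\im\omega A},\qquad\E|Z(\omega)|^2\le e^{4u^\alpha},\qquad\Var Z(\omega)\le4u^2e^{4u^\alpha}.
\end{equation}

In \eqref{eq:Zpre}, the $J$ factors are independent. Since $\Pr(M_j\ge k)=2^{-k}$ and $\E g(U_{jl})=J\int_{C_j}g$, factor $j$ has mean $\exp(\im\omega\int_{C_j}g)$. By \eqref{eq:grid}, $Z$ has the stated mean. Factor $j$ differs from $1$ by at most $e^{2u\Delta_j}-1$. Hence $|Ze^{-\im\omega L}-1|\le e^{2u}-1\le2ue^{2u}$, which gives both inequalities.

In \eqref{eq:Zad}, $B_l\in[0,1]$ and $\E B_l=J\int g$. A product of $M$ independent copies of a variable $V$ has mean $\exp(J(\E V-1))$. Therefore $\E Z=e^{\im\omega A}$ and
\[
\E|Z|^2=\exp\bigl(\omega^2\,\E B_1^2/J^3\bigr)\le e^{u^2}.
\]
The variance is at most $e^{u^2}-1\le u^2e^{u^2}$. This proves \eqref{eq:Zmoments}.

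\emph{Step 2: the recorded statistic.} Given the type, $Y$ has mean $e^{\im\omega\theta_d}$. If $d=2$, conditional independence gives $\Var Y=\Var Z_{w_1}+\E|Z_{w_1}|^2\Var Z_{w_2}$. So the conditional variance is at most $8u^2e^{8u^\alpha}$ in both cases. As $|\theta_d|\le1$,
\[
\E|Y(\omega)-1|^2\le\sigma^2(\omega):=8u^2e^{8u^\alpha}+\min\{\omega^2,4\}.
\]

In the preset design, $\sum_jM_j>3J$ has the probability of fewer than $J$ heads in $4J$ fair tosses. By Hoeffding's inequality, this is at most $e^{-J/2}$. In the adaptive design, $\Pr(M>3J)\le e^{-3J}\E e^M=e^{(e-4)J}\le e^{-J/2}$. So the second stage is skipped with probability at most $2e^{-J/2}$.

Let $\varphi(\omega)=\E e^{\im\omega\theta_d}$. By the Cauchy--Schwarz inequality, $|\E\widetilde Y-\varphi|^2\le2e^{-J/2}\sigma^2$. Also $\Var\widetilde Y\le\sigma^2$, because $|\widetilde Y-1|\le|Y-1|$. Consequently,
\[
\E|\widehat\varphi(\omega)-\varphi(\omega)|^2\le\rho\,\sigma^2(\omega),\qquad\rho:=\frac1n+2e^{-J/2}\le3e^{-\ell/32}.
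\]

\emph{Step 3: inversion.} Let $G=G_d^\Pi$, and let $G_\Omega$ be the distribution function of $\theta_d+\xi/\Omega$, with $\xi$ independent of $\theta_d$. Then $\int|G_\Omega-G|\le\E|\xi|/\Omega$. By Fourier inversion, $G_\Omega$ is given by \eqref{eq:inversion} with $\varphi$ in place of $\widehat\varphi$. Plancherel's identity and $|\kappa|\le1$ yield
\[
\E\int(\widetilde G-G_\Omega)^2\le\frac\rho{2\pi}\int_{-\Omega}^\Omega\frac{\sigma^2(\omega)}{\omega^2}\,d\omega\le\frac\rho{2\pi}\Bigl(8+\frac{16\,\Omega}{\Lambda^2}\,e^{\ell/128}\Bigr).
\]
Since $\ell\ge1$, we have $(\Omega/\Lambda)^2\le\ell^2$. Therefore
\[
\frac{\rho\,\Omega}{\Lambda^2}\,e^{\ell/128}\le\frac{\sqrt\rho}\Omega\cdot\sqrt3\,\ell^2e^{-\ell/128}\le C\Bigl(\rho+\frac1{\Omega^2}\Bigr).
\]
Truncation does not increase the $L^1[-1,1]$ distance to $G$. Neither does increasing rearrangement, because $G$ is nondecreasing \citep[Proposition~1]{cfg2009}. Hence
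\[
\E W_1(\widehat G,G)\le\sqrt2\,\E\|\widetilde G-G_\Omega\|_2+\frac{\E|\xi|}\Omega\le C\Bigl(\sqrt\rho+\frac1\Omega\Bigr).
\]
Finally, $\sqrt\rho\le n^{-1/2}+CK^{-2}$. The cut-off $\Omega$ has order $K\ell$ in the preset design and $K\sqrt{K\ell}$ in the adaptive design, and both are at most $K^2$.\qed

\subsection{Proof of Theorem~\ref{th:minimax}: lower bounds}
All examples vary demand only at $w_1$. Thus $\theta_1$ and $\theta_2$ differ by a constant, and it suffices to treat $\theta_1$.

Suppose that two populations have $W_1(G_1^\Pi,G_1^{\Pi'})\ge\Delta$, and that the two distributions of the survey data are within total variation distance $1/2$. By the triangle inequality, the two risks of any estimator sum to at least $\Delta/2$. So its worst-case risk is at least $\Delta/4$. The condition on the data holds if, whatever happened earlier, each interview contributes a distance of at most $1/(2n)$. To see this, couple the two surveys one interview at a time.

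\emph{Step 1: the term $n^{-1/2}$.} Use the two staircases with $N=1$ and $\delta=1/2$, whose areas differ by $1/2$. Give one of them the share $1/2$ in the first population, and $1/2+1/(4\sqrt n)$ in the second. Then $\Delta=1/(8\sqrt n)$. Even if types are observed, the Kullback--Leibler divergence between the samples is at most $1/4$. Pinsker's inequality bounds the total variation distance by $1/2$.

\emph{Step 2: the term $1/(K\sqrt{K\ell})$, for all designs.} Use staircases with $N=2K+1$ and $\delta=1/2$. Let $\Sigma=\sum_j(2b_j-1)$, so that $\theta_1$ is a constant plus $\Sigma/(4N^2)$. Define
\[
t=\min\Bigl\{\frac\pi2,\sqrt{\frac{2\log(2n)}K}\Bigr\}\le2\sqrt{\frac\ell K},\qquad p_\pm(b)=2^{-N}\bigl(1\pm\sin(t\Sigma)\bigr).
\]
These are probability distributions because the sine is odd. An event that fixes $K$ coordinates, with partial sum $\Sigma_0$, has probability
\[
2^{-K}\bigl(1\pm(\cos t)^{K+1}\sin(t\Sigma_0)\bigr).
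\]
Recall that $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$ and that $\cos(\pi/2)=0$. So $(\cos t)^{K+1}\le1/(2n)$, and Lemma~\ref{lem:bits} bounds the contribution of each interview by $1/(2n)$.

The function $\sin(t\Sigma)/t$ is $1$-Lipschitz in $\Sigma$. Its expectations under $p_+$ and $p_-$ differ by $(1-(\cos2t)^N)/t$. If $t\ge\pi/4$, then $(\cos2t)^N\le0$ because $N$ is odd. Otherwise $t^2=2\log(2n)/K$, and $(\cos2t)^N\le e^{-2Nt^2}\le1/2$. Since $N\le3K$, we may take
\[
\Delta=\frac1{8N^2t}\ge\frac1{144\,K\sqrt{K\ell}}.
\]

\emph{Step 3: the term $1/(K\ell)$, for preset designs.} Let $N=\lceil\log(2n)\rceil$. If $N>K$, then $\ell\ge K/2$ and Step~2 already gives the claim. Suppose that $N\le K$. Then $\ell=\log n$ and $N\le3\ell$. Let $I=\lceil eK/N\rceil$, so that $eK\le NI\le4K$.

Cut $[0,1]$ into $N$ equal cells, and cut each cell into $I$ equal slots. In cell $j$, choose a slot $h_j\in\{0,\dots,I-1\}$ uniformly, independently across cells. Spread mass $1/N$ uniformly over the left half of that slot if $b_j=0$, and over its right half if $b_j=1$. Draw $b$ from either member of the parity pair, independently of the slots. Then
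\[
\theta_1=\text{constant}-\frac1{2N^2I}\sum_{j=1}^N(2h_j+b_j).
\]
The sum is always even in one population and always odd in the other. So we may take $\Delta=1/(2N^2I)\ge1/(24K\ell)$.

Now fix a respondent's $K$ wages, of which $k_j$ lie in the interior of cell $j$. The probability that every chosen slot has one of these wages in its interior is at most
\[
\prod_{j=1}^N\frac{k_j}I\le\Bigl(\frac K{NI}\Bigr)^N\le e^{-N}\le\frac1{2n}.
\]
For any other choice of slots, the answers depend on at most $N-1$ coordinates of $b$, so they have the same distribution in both populations. Each interview therefore contributes at most $1/(2n)$.

Steps 1 and 2 give the adaptive lower bound, and Steps 1 and 3 give the preset lower bound.\qed

\end{document}
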